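\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,enumerate,fullpage}

\def\IR{\mathbb R}
\def\IN{\mathbb N}
\def\IB{\mathbb B}
\def\ZF{\mathbf{ZF}}
\def\ZFA{\mathbf{ZFA}}
\def\ZFC{\mathbf{ZFC}}
\def\AC{\mathbf{AC}}
\def\DC{\mathbf{DC}}
\def\HB{\mathbf{HB}}
\def\MC{\mathbf{MC}}
\def\SMC{\mathbf{SMC}}
\def\BPI{\mathbf{BPI}}
\def\BP{\mathbf{BP}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}


\begin{document}
\title[The Bishop--Phelps theorem and Dependent Choices]{The Bishop--Phelps theorem and the axiom of Dependent Choices}
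\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E25; Secondary 46B20, 46A22, 49J52}
\keywords{Axiom of Choice, Dependent Choices, Bishop--Phelps theorem, Ekeland's principle, Hahn--Banach property, smooth norms}

\begin{abstract}
Our base theory is $\ZF$. We show that the Bishop--Phelps theorem is equivalent to the conjunction of the Hahn--Banach axiom $\HB$ and the axiom of Dependent Choices $\DC$. The same holds for the mere existence of support points of closed bounded convex sets, and of subgradients of lower semicontinuous convex functions. The main step is that Ekeland's principle for a linear functional on a closed bounded convex subset of $\ell^1(I)$ already implies $\DC$. We also show that $\ZF$ does not prove the continuous Hahn--Banach property for G\^ateaux differentiable Banach spaces, which Dodu and Morillon obtained from $\DC$: it may fail for a Banach space with a $C^\infty$ norm.
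\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
Unless otherwise stated, we reason in $\ZF$, without the Axiom of Choice $\AC$, and vector spaces are real. Answering a question of Klee \cite{Kl}, Bishop and Phelps \cite{BP1,BP2} proved in $\ZFC$ the following statement:
\begin{quote}
$\BP$: {\em If $C$ is a non-empty closed bounded convex subset of a Banach space $E$, then the functionals which attain their supremum on $C$ are norm dense in the dual $E'$.}
\end{quote}
The usual proof has two steps. An almost optimal point is found with Ekeland's variational principle \cite{Ek}, which follows from the axiom of {\em Dependent Choices} $\DC$. A functional is then produced with the {\em Hahn--Banach} axiom $\HB$.

For arbitrary complete metric spaces, Ekeland's principle is equivalent to $\DC$ (Brunner \cite{Br}, Dodu and Morillon \cite{DM}; see also Turinici \cite{Tu}). This does not tell whether $\DC$ is needed for $\BP$, where all the data are convex. Indeed, in a convex set one may replace the choice of a point by the choice of a finite subset, and take its barycentre. For this reason $\BP$ does {\em not} imply $\DC$ when atoms are allowed (see Remark~\ref{rem:atoms}). As far as we know, the strength of $\BP$ in $\ZF$ had not been determined.

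We shall prove that
$$\BP \Leftrightarrow (\HB+\DC)$$
(see Theorem~\ref{theo:main} in Section~\ref{sec:main}). The same equivalence holds for the density of norm-attaining functionals, for the existence of a single support point in every non-empty closed bounded convex set, and for the existence of a single subgradient of every proper lower semicontinuous convex function. In particular, Klee's question has a negative answer in the basic Cohen model, where $\HB$ holds (see Corollary~\ref{cor:cohen}). These results rest on a sharpening of the theorem of Brunner and Dodu--Morillon: $\DC$ follows from Ekeland's principle for {\em linear} functionals on closed bounded {\em convex} subsets of the spaces $\ell^1(I)$ (see Theorem~\ref{theo:ekeland}).

Dodu and Morillon \cite{DM} used Ekeland's principle to show, with $\DC$, that every G\^ateaux differentiable Banach space has the continuous Hahn--Banach property. The use of $\DC$ was removed for G\^ateaux differentiable spaces which are uniformly convex \cite{DM}, then for uniformly smooth spaces \cite{AM}, and then for uniformly G\^ateaux differentiable spaces \cite{Mo10}. These works leave open the general case, and also the case of Fr\'echet differentiable norms. We settle both in the negative: in some model of $\ZF$, a Banach space with a $C^\infty$ norm fails the continuous Hahn--Banach property (see Theorem~\ref{theo:smooth} in Section~\ref{sec:smooth}).

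Section~\ref{sec:prelim} collects definitions and the known results that we use. In Section~\ref{sec:smc} we introduce a principle of {\em successive multiple choices} and show that it implies $\DC$, by an induction on ranks modelled on the proof that Multiple Choice implies $\AC$ \cite[Theorem~9.1]{Je}. In Section~\ref{sec:flows} we encode this principle by a convex subset of $\ell^1(I)$. The basic tool there is the ``uncrossing'' of finite sets, which we borrow from the theory of submodular functions (see \cite{Lo}). In Section~\ref{sec:amplify} we strengthen an arbitrary counterexample to $\BP$, and in Section~\ref{sec:main} we prove the equivalences. Section~\ref{sec:smooth} deals with smooth norms, using a choice-free version of a renorming due to Dantas, H\'ajek and Russo \cite{DHR}.

\section{Choice principles and Banach spaces in $\ZF$}\label{sec:prelim}
\subsection{The axioms $\DC$, $\HB$ and $\MC$}
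We shall consider three consequences of $\AC$:
\begin{quote}
$\DC$: {\em If $R$ is a relation on a non-empty set $Y$ and if every $x\in Y$ has a successor, i.e.\ some $y\in Y$ with $xRy$, then some sequence $(y_n)_{n\in\IN}$ of $Y$ satisfies $y_nRy_{n+1}$ for all $n$.}

\smallskip\noindent
$\HB$: {\em If $p$ is a sublinear functional on a vector space $E$, every linear functional which is dominated by $p$ on a subspace of $E$ has a linear extension to $E$ dominated by $p$.}

\smallskip\noindent
$\MC$: {\em For every family $(X_i)_{i\in I}$ of non-empty sets there is a family $(F_i)_{i\in I}$ of non-empty finite sets with $F_i\subseteq X_i$.}
\end{quote}
Neither of $\DC$ and $\HB$ implies the other, and the Boolean Prime Ideal axiom $\BPI$ implies $\HB$ (see \cite{HR}). A normed space $E$ has the {\em continuous Hahn--Banach property} if the conclusion of $\HB$ holds for every continuous sublinear functional $p$ on $E$.

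\begin{theorem*}[\cite{Lu}; {\cite[Lemma~5]{FM}}, \cite{LV}]
Each of the following statements is equivalent to $\HB$:
\begin{enumerate}[(i)]
\item Every Boolean algebra with $0\ne1$ carries a finitely additive probability measure.
\item Every non-null normed space has a non-null continuous linear functional.
\end{enumerate}
\end{theorem*}

\subsection{Banach spaces}
A {\em Banach space} is a normed space in which every Cauchy filter converges. In $\ZF$, every normed space has a completion. The sum of a family of non-negative reals is the supremum of its finite partial sums. For every set $I$ ({\em resp.} every Banach space $E$), the space $\ell^1(I)$ ({\em resp.} the space $\ell^1(\IN,E)$ of absolutely summable sequences of $E$) is a Banach space, since a Cauchy filter converges in norm to its coordinatewise limit.

\begin{remark}
With $\DC$, sequentially complete normed spaces are Banach spaces. Since all our counterexamples are complete in the stronger sense, the theorems below remain true if Banach spaces are defined by sequential completeness.
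\end{remark}

Let $C$ be a subset of a normed space $E$. A point $x\in C$ is a {\em support point} of $C$ if some non-null $g\in E'$ attains its supremum on $C$ at $x$. A function $\varphi:E\to\IR\cup\{+\infty\}$ is {\em proper} if the set $\dom\varphi$ where it is finite is non-empty. A {\em subgradient} of $\varphi$ at $x\in\dom\varphi$ is an element $h\in E'$ such that $\varphi(y)\ge\varphi(x)+h(y-x)$ for all $y\in E$. We write {\em lsc} for ``lower semicontinuous''.

\subsection{Ekeland's principle}
\begin{theorem*}[\cite{Ek}; see \cite{DM}]
Assume $\DC$. Let $\varphi$ be a proper lsc function on a Banach space $E$ which is bounded below, and let $\varepsilon>0$. Then there exists $x\in\dom\varphi$ such that
\begin{equation}\label{eq:ek}
\varphi(y)\ge\varphi(x)-\varepsilon\|y-x\|\quad\text{for all }y\in E.
\end{equation}
\end{theorem*}

\begin{definition}
Given $f\in E'$ and $C\subseteq E$, a point $x\in C$ is an {\em $\varepsilon$-maximum} of $f$ on $C$ if $f(y-x)\le\varepsilon\|y-x\|$ for all $y\in C$.
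\end{definition}
This is \eqref{eq:ek} for the function equal to $-f$ on $C$ and to $+\infty$ elsewhere.

\begin{remark}\label{rem:eps-max}
If $g\in E'$ attains its supremum on $C$ at $x$ and if $\|f-g\|\le\varepsilon$, then $x$ is an $\varepsilon$-maximum of $f$ on $C$, because $f(y-x)\le(f-g)(y-x)$ for $y\in C$.
\end{remark}

\section{Successive multiple choices}\label{sec:smc}
\subsection{Rules and plays}
\begin{definition}
A {\em rule} on a set $X$ is a mapping $A$ which associates a non-empty subset $A(s)$ of $X$ to every finite sequence $s$ of non-empty finite subsets of $X$. A {\em position} ({\em resp.} a {\em play}) of $A$ is a finite ({\em resp.} an infinite) sequence $(F_n)_n$ of non-empty finite sets such that $F_n\subseteq A(F_0,\dots,F_{n-1})$ for each of its indices $n$.
\end{definition}
We consider the statement
\begin{quote}
$\SMC$: {\em Every rule has a play.}
\end{quote}
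It resembles Blass's axiom of Dependent Multiple Choices \cite{Bl}. In that axiom, each element of $F_n$ asks separately for a successor in $F_{n+1}$. Here the request may depend on the whole set $F_n$, and this is what the next proof uses.

\subsection{$\SMC$ and $\DC$}
\begin{proposition}\label{prop:smc}
$\SMC\Leftrightarrow\DC$.
\end{proposition}
\begin{proof}
$\Leftarrow$: every position has a one-step extension, so $\DC$ yields a play.

$\Rightarrow$: let $R$ be a relation on a set $Y$ in which every element has a successor, and let $y_0\in Y$. Let $W$ be a transitive set including $Y$, and let $X$ be the set of finite subsets of $W$. Given $S,S'\in X$, say that $S'$ {\em answers} $S$ if:
\begin{enumerate}[(a)]
\item every element of $S\cap Y$ has a successor in $S'\cap Y$;
\item for all distinct $a,b\in S$, the set $S'$ meets the symmetric difference $a\triangle b$.
\end{enumerate}
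In (b), $a\triangle b$ is a non-empty subset of $W$. So every $S\in X$ has an answer, since only finitely many choices are involved. For a sequence $s=(F_0,\dots,F_{n-1})$ of non-empty finite subsets of $X$, put
$$S(s):=\{y_0\}\cup\bigcup\,(F_0\cup\dots\cup F_{n-1})\in X,$$
and let $A(s)$ be the set of answers to $S(s)$.

Let $(F_n)_{n\in\IN}$ be a play of $A$. Put $S_n:=S(F_0,\dots,F_{n-1})$ and $M:=\bigcup_nS_n$. The finite sets $S_n$ increase. Moreover $S_{n+1}$ includes an element of $F_n$, so it answers $S_n$. Hence every element of $M\cap Y$ has a successor in $M\cap Y$, and the mapping $a\mapsto a\cap M$ is one-to-one on $M$.

We claim that $M$ is well-orderable. For $a\in M$, let $n(a)$ be the first $n$ such that $a\in S_n$. Let $M_\alpha$ be the set of elements of $M$ of rank $<\alpha$. We define by recursion well-orders $<_\alpha$ on the sets $M_\alpha$, each being an initial segment of the following ones. At limit stages we take unions. Assume that $<_\alpha$ is defined. It induces a lexicographic linear order on the subsets of $M_\alpha$. If $a\in M$ has rank $\alpha$, then $a\cap M\subseteq M_\alpha$. We order the elements of $M$ of rank $\alpha$ according to $n(a)$, and we break ties with the lexicographic order on the sets $a\cap M$. This is a linear order in which every element has finitely many predecessors, so it is a well-order. Placing it after $M_\alpha$ defines $<_{\alpha+1}$. By the axiom of Foundation, $M=M_\alpha$ for some $\alpha$, and the claim follows.

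Starting from $y_0$, we now let $y_{n+1}$ be the first successor of $y_n$ in $M\cap Y$.
\end{proof}

\section{A convex subset of $\ell^1(I)$ attached to a rule}\label{sec:flows}
We fix a rule $A$. Our aim is to define a convex set $C$ and a functional $f$ such that a play of $A$ can be read off from any $\frac1{20}$-maximum of $f$ on $C$.

\subsection{Flows}
\begin{notation}
Let $T$ be the set of positions of $A$, and let $T^*:=T\setminus\{\varnothing\}$. For $s\in T$, let $\mathcal F(s)$ be the set of non-empty finite subsets of $A(s)$. For $F\in\mathcal F(s)$, we denote by $sF$ the position $s$ followed by $F$, and we put $k(sF):=|F|$. We write $r\succ s$ when the position $r$ properly extends $s$.
\end{notation}

\begin{definition}
Given $t:T^*\to\IR_+$, the {\em load} and the {\em budget} of a position $s$ are
$$L_t(s):=\sum_{F\in\mathcal F(s)}|F|\,t(sF),\qquad
b_t(s):=\begin{cases}1&\text{if }s=\varnothing,\\ 2^{-k(s)-5}\,t(s)&\text{otherwise.}\end{cases}$$
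The mapping $t$ is a {\em flow} if $L_t(s)\le b_t(s)$ for every $s\in T$.
\end{definition}

The set of flows contains $0$ and is convex. It is closed in the product topology of $\IR^{T^*}$, because it is defined by weak linear inequalities, each involving finitely many coordinates (use finite partial sums).

\begin{lemma}\label{lem:mass}
If $t$ is a flow and $s\in T$, then $\sum_{r\succ s}k(r)t(r)\le2b_t(s)$.
\end{lemma}
\begin{proof}
Let $m_j$ be the part of this sum coming from the positions which have $j$ more terms than $s$. Then $m_1=L_t(s)\le b_t(s)$. Since $L_t(r)\le b_t(r)\le\frac12k(r)t(r)$ for every $r\in T^*$, we have $m_{j+1}\le\frac12m_j$.
\end{proof}

\subsection{The set $C$ and the functional $f$}
Let $I$ be the disjoint union of the sets $\{(s,a):s\in T,\ a\in A(s)\}$, $T$ and $T^*$. We denote the corresponding unit vectors of $\ell^1(I)$ by $e_{s,a}$, $u_s$ and $v_s$ respectively. If $w$ is one of these vectors, $x(w)$ is the coordinate of $x\in\ell^1(I)$ along $w$. Let $f\in\ell^1(I)'$ be defined by
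$$f(e_{s,a})=2,\qquad f(u_s)=-1,\qquad f(v_s)=1.$$
For $s\in T$ and $F\in\mathcal F(s)$, put
$$z_{sF}:=\sum_{a\in F}e_{s,a}+u_s+2^{-|F|}v_{sF}.$$
Let $\gamma(k):=2k-1+2^{-k}$, and notice that $\gamma(0)=0$. For every $r\in T^*$ we have
\begin{equation}\label{eq:z}
\|z_r\|\le3k(r)\qquad\text{and}\qquad f(z_r)=\gamma(k(r))\le2k(r).
\end{equation}
By Lemma~\ref{lem:mass}, for every flow $t$ the sum $Z(t):=\sum_{r\in T^*}t(r)z_r$ is absolutely convergent, and $\|Z(t)\|\le6$. We define
$$C:=\{Z(t):t\text{ is a flow}\}.$$

\begin{lemma}\label{lem:closed}
The set $C$ is non-empty, bounded, convex and closed.
\end{lemma}
\begin{proof}
Only the last property needs a proof. Let $x\in\overline C$ and put $t(r):=2^{k(r)}x(v_r)$ for $r\in T^*$. Every flow $t'$ satisfies $t'(r)=2^{k(r)}Z(t')(v_r)$. So $t$ lies in the pointwise closure of the set of flows, and $t$ is a flow. The vectors $x$ and $Z(t)$ agree along every $v_r$.

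Let $s\in T$, let $K\ge1$ be an integer and let $t'$ be a flow. By Lemma~\ref{lem:mass}, both $L_t(s)$ and $L_{t'}(s)$ are $\le2$. Treating separately the sets $F$ with $|F|\le K$ and those with $|F|>K$, we get
$$\sum_{F\in\mathcal F(s)}|t(sF)-t'(sF)|\le2^K\|x-Z(t')\|+\frac4K.$$
If $w=u_s$ or $w=e_{s,a}$, the left-hand side is at least $|Z(t)(w)-Z(t')(w)|$. Hence
$$|x(w)-Z(t)(w)|\le(1+2^K)\|x-Z(t')\|+\frac4K.$$
Taking the infimum over $t'$ and then over $K$, we obtain $x(w)=Z(t)(w)$. Thus $x=Z(t)$.
\end{proof}

\subsection{Uncrossing}
\begin{proposition}\label{prop:uncross}
Let $t$ be a flow such that $Z(t)$ is a $\frac1{20}$-maximum of $f$ on $C$, and let $s\in T$.
\begin{enumerate}[(i)]
\item $L_t(s)=b_t(s)$.
\item The set $\{F\in\mathcal F(s):t(sF)>0\}$ is linearly ordered by inclusion.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Assume that $\eta:=b_t(s)-L_t(s)>0$, and let $a\in A(s)$. Adding $\eta$ to $t(s\{a\})$ yields a flow $t'$ with $Z(t')-Z(t)=\eta z_{s\{a\}}$. This vector has norm $\frac52\eta$, and $f$ takes the value $\frac32\eta$ on it. This is a contradiction.

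(ii) Assume that $F,G\in\mathcal F(s)$ are incomparable and that $\eta:=\min(t(sF),t(sG))>0$. Define $t'$ by modifying $t$ as follows:
\begin{itemize}
\item for $H\in\{F,G\}$, multiply by $1-\eta/t(sH)$ the value of $t$ at $sH$ and at every $r\succ sH$;
\item add $\eta$ to the value at $s(F\cup G)$, and also to the value at $s(F\cap G)$ if $F\cap G\ne\varnothing$.
\end{itemize}
The load of $s$ is unchanged, since $|F\cup G|+|F\cap G|=|F|+|G|$. At $sH$ and at its extensions, for $H\in\{F,G\}$, the load and the budget are multiplied by the same non-negative number. At the other positions the load is unchanged and the budget does not decrease. So $t'$ is a flow. With the convention $z_{s\varnothing}:=0$, we have $Z(t')-Z(t)=\eta w-w'$, where
$$w:=z_{s(F\cup G)}+z_{s(F\cap G)}-z_{sF}-z_{sG},\qquad
w':=\sum_{H\in\{F,G\}}\frac{\eta}{t(sH)}\sum_{r\succ sH}t(r)z_r.$$

Let $i:=|F\cap G|$, $p:=|F|$, $q:=|G|$ and $j:=|F\cup G|=p+q-i$. Then $p,q\ge i+1$ and $j\ge i+2$. Since $\gamma(0)=0$, we have, even if $i=0$,
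$$f(w)=\gamma(j)+\gamma(i)-\gamma(p)-\gamma(q)=2^{-i}(1-2^{i-p})(1-2^{i-q})\ge\tfrac14\,2^{-i}.$$
The coordinates of $w$ along the vectors $e_{s,a}$ vanish, because $1_{F\cup G}+1_{F\cap G}=1_F+1_G$. If $i\ge1$, then $w(u_s)=0$ and $w(v_{s(F\cap G)})=2^{-i}$. If $i=0$, the latter term is absent and $w(u_s)=-1$. In both cases
$$\|w\|=2^{-i}+2^{-j}+2^{-p}+2^{-q}\le\tfrac94\,2^{-i}.$$
By Lemma~\ref{lem:mass},
$$\sum_{H\in\{F,G\}}\frac{\eta}{t(sH)}\sum_{r\succ sH}k(r)t(r)\le2\eta\,(2^{-p-5}+2^{-q-5})\le\tfrac1{16}\,\eta\,2^{-i}.$$
So \eqref{eq:z} gives $f(w')\le\frac18\eta2^{-i}$ and $\|w'\|\le\frac3{16}\eta2^{-i}$. Altogether,
$$f(Z(t')-Z(t))\ge\tfrac18\,\eta\,2^{-i}\qquad\text{and}\qquad\|Z(t')-Z(t)\|\le\tfrac{39}{16}\,\eta\,2^{-i}.$$
Since $\frac18>\frac1{20}\cdot\frac{39}{16}$, this is again a contradiction.
\end{proof}

\begin{corollary}\label{cor:play}
If $f$ has a $\frac1{20}$-maximum on $C$, then $A$ has a play.
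\end{corollary}
\begin{proof}
Let $Z(t)$ be such a point. We define by induction positions $s_n$ with $b_t(s_n)>0$, starting from $s_0:=\varnothing$. By Proposition~\ref{prop:uncross}, the set $\{F\in\mathcal F(s_n):t(s_nF)>0\}$ is a non-empty chain of finite sets. Let $F_n$ be its least element, and let $s_{n+1}:=s_nF_n$. Then $b_t(s_{n+1})>0$, and $(F_n)_{n\in\IN}$ is a play.
\end{proof}

\subsection{$\DC$ and the convex case of Ekeland's principle}
\begin{theorem}\label{theo:ekeland}
The following statements are equivalent:
\begin{enumerate}[(i)]
\item $\DC$.
\item For every proper lsc convex function $\varphi$ on a Banach space $E$ which is bounded below, and for every $\varepsilon>0$, some $x\in\dom\varphi$ satisfies \eqref{eq:ek}.
\item For every set $I$, every $f\in\ell^1(I)'$ has a $\frac1{20}$-maximum on every non-empty closed bounded convex subset of $\ell^1(I)$.
\end{enumerate}
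\end{theorem}
\begin{proof}
(i) $\Rightarrow$ (ii) is Ekeland's theorem, and (iii) is a particular case of (ii). By Lemma~\ref{lem:closed} and Corollary~\ref{cor:play}, (iii) implies $\SMC$, which implies $\DC$ by Proposition~\ref{prop:smc}.
\end{proof}

\section{Consequences of a failure of $\BP$ (in $\ZF$)}\label{sec:amplify}
In this Section we fix a Banach space $E$, a non-empty closed bounded convex subset $C$ of $E$, an element $f\in E'$ and a real number $\varepsilon\in\,]0,\frac12]$ such that
\begin{equation}\label{eq:fail}
\text{no $g\in E'$ with $\|g-f\|<\varepsilon$ attains its supremum on $C$.}
\end{equation}
Notice that $E\ne\{0\}$. We also fix $R\ge1$ such that $\|x\|\le R$ for all $x\in C$.

\subsection{Norm-attaining functionals}
\begin{proposition}\label{prop:norm}
There is an equivalent norm on $E\times\IR$ for which the norm-attaining functionals are not dense.
\end{proposition}
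\begin{proof}
Endow $E\times\IR$ with the norm $\|x\|+|\tau|$, and let $B_1$ be its closed unit ball. Put $K:=\|f\|+2$ and $D:=C\times\{6KR\}$. The closed convex hull $B$ of $B_1\cup D\cup(-D)$ is the closed unit ball of an equivalent norm. The functionals
$$\tilde g(x,\tau)=g(x)+c\tau,\qquad\|g-f\|<\varepsilon,\quad|c-1|<\tfrac12,$$
form a non-empty open subset of the dual. We show that none of them attains its supremum on $B$.

Such a functional has norm $\le K$, and it is $\ge3KR-KR\ge2K$ on $D$. Hence it is $\le K$ on the convex hull $B_2$ of $B_1\cup(-D)$, and $\sigma:=\sup_B\tilde g=\sup_D\tilde g\ge2K$. Assume that $z\in B$ and $\tilde g(z)=\sigma$. Given $\eta>0$, there are $d\in D$, $b\in B_2$ and $\lambda\in[0,1]$ such that $\|z-(1-\lambda)d-\lambda b\|<\eta$. Then $\sigma-K\eta\le(1-\lambda)\sigma+\lambda K$, whence $\lambda\le\eta$ and $\|z-d\|\le\eta(1+\diam B)$. Since $D$ is closed, $z\in D$. So $g$ attains its supremum on $C$, contrary to \eqref{eq:fail}.
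\end{proof}

\subsection{Subgradients and support points}
Let $\Lambda:=\|f\|+1$, and consider the continuous convex function
$$\psi(x):=\sup_Cf-f(x)+\Lambda\,d(x,C)\qquad(x\in E).$$
Since $f(x)\le\sup_Cf+\|f\|\,d(x,C)$, we have $\psi(x)\ge d(x,C)\ge\max(0,\|x\|-R)$.

\begin{lemma}\label{lem:slope}
Every subgradient of $\psi$ has norm $\ge\varepsilon$.
\end{lemma}
\begin{proof}
Let $h$ be a subgradient at $x$ with $\|h\|<\varepsilon$, and put $g:=f+h$. Then $\|g\|<\Lambda$. The subgradient inequality at the points of $C$ gives $\sup_Cg\le g(x)-\Lambda\,d(x,C)$. On the other hand, $\sup_Cg\ge g(x)-\|g\|\,d(x,C)$. It follows that $x\in C$ and $g(x)=\sup_Cg$, contrary to \eqref{eq:fail}.
\end{proof}

For $x=(x_k)_{k\in\IN}\in\ell^1(\IN,E)$, define
$$\Phi(x):=\sum_{k\in\IN}2^{-k}\psi(4^kx_k)\in[0,+\infty].$$

\begin{proposition}\label{prop:support}
\begin{enumerate}[(i)]
\item The function $\Phi$ is proper, lsc and convex, and it has no subgradient at any point.
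\item The set $D:=\{x:\Phi(x)\le\Phi(0)\}$ is non-empty, closed, bounded and convex, and it has no support point.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Being a sum of non-negative continuous convex functions, $\Phi$ is lsc and convex. It is finite on the dense subspace $V$ of eventually null sequences. Assume that $h$ is a subgradient of $\Phi$ at $x$. Let $h_k\in E'$ be the restriction of $h$ to the $k$-th factor. Adding $4^{-k}u$ to the $k$-th coordinate of $x$, we get
$$\psi(4^kx_k+u)-\psi(4^kx_k)\ge2^{-k}h_k(u)\qquad(u\in E).$$
By Lemma~\ref{lem:slope}, $\|h\|\ge\|h_k\|\ge2^k\varepsilon$ for every $k$, which is impossible.

(ii) The set $D$ contains $0$, and it is closed and convex. It is bounded because $\Phi(x)\ge\|x\|-2R$. Assume that a non-null continuous linear functional $g$ attains its supremum on $D$ at $x$. For $\tau\in\IR$, put
$$\theta(\tau):=\inf\{\Phi(y):g(y-x)=\tau\}.$$
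Since $g$ maps $V$ onto $\IR$, the function $\theta$ is real-valued. It is convex, hence continuous. If $g(y-x)>0$, then $y\notin D$; so $\theta(\tau)\ge\Phi(0)\ge\Phi(x)$ for every $\tau>0$. By continuity $\theta(0)\ge\Phi(x)$, and thus $\theta(0)=\Phi(x)$. Let $\lambda$ be the right derivative of $\theta$ at $0$. For every $y$,
$$\Phi(y)\ge\theta(g(y-x))\ge\Phi(x)+\lambda g(y-x).$$
So $\lambda g$ is a subgradient of $\Phi$ at $x$, contrary to (i).
\end{proof}

\section{$\HB+\DC$ and the Bishop--Phelps theorem}\label{sec:main}
\subsection{The equivalences}
The following Lemma is classical. We recall its proof to make sure that it uses only $\HB$.

\begin{lemma}\label{lem:sandwich}
Assume $\HB$. If $\varphi$ is a proper convex function on a normed space and if $x\in\dom\varphi$ satisfies \eqref{eq:ek}, then $\varphi$ has a subgradient of norm $\le\varepsilon$ at $x$.
\end{lemma}
\begin{proof}
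Put
$$p(z):=\inf\big\{\varepsilon\|z-\lambda(y-x)\|+\lambda(\varphi(y)-\varphi(x)):\lambda\ge0,\ y\in\dom\varphi\big\}.$$
By \eqref{eq:ek}, $-\varepsilon\|z\|\le p(z)\le\varepsilon\|z\|$. Since $\varphi$ is convex, $p$ is sublinear. Using $\HB$, let $h\le p$ be linear. Then $\|h\|\le\varepsilon$, and $h(y-x)\le p(y-x)\le\varphi(y)-\varphi(x)$ for $y\in\dom\varphi$.
\end{proof}

\begin{theorem}\label{theo:main}
The following statements are equivalent:
\begin{enumerate}[(i)]
\item $\HB+\DC$.
\item $\BP$.
\item For every Banach space $E$, the norm-attaining functionals are dense in $E'$.
\item Every non-empty closed bounded convex subset of a non-null Banach space has a support point.
\item Every proper lsc convex function on a Banach space has a subgradient at some point.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) $\Rightarrow$ (ii): given $C$, $f$ and $\varepsilon$, apply Ekeland's theorem and Lemma~\ref{lem:sandwich} to the function equal to $-f$ on $C$ and to $+\infty$ elsewhere. This yields $x\in C$ and $h\in E'$ such that $\|h\|\le\varepsilon$ and $f+h$ attains its supremum on $C$ at $x$.

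(i) $\Rightarrow$ (iii), (iv): statement (iii) is a particular case of (ii). Statement (iv) follows from (ii), since $\HB$ implies that $E'\ne\{0\}$ when $E\ne\{0\}$.

(i) $\Rightarrow$ (v): let $\varphi$ be proper, lsc and convex, and let $x_0\in\dom\varphi$. There is $\rho>0$ such that $\varphi\ge\varphi(x_0)-1$ on the closed ball with centre $x_0$ and radius $\rho$. By convexity, the function $y\mapsto\varphi(y)+\|y-x_0\|/\rho$ is everywhere $\ge\varphi(x_0)-1$. Ekeland's theorem, applied to this function with the constant $1$, gives a point at which $\varphi$ satisfies \eqref{eq:ek} with $\varepsilon=1+1/\rho$. Now use Lemma~\ref{lem:sandwich}.

Each of (iii), (iv) and (v) implies (ii), by Propositions~\ref{prop:norm} and~\ref{prop:support}.

(ii) $\Rightarrow$ (i): by Remark~\ref{rem:eps-max} and Theorem~\ref{theo:ekeland}, $\BP$ implies $\DC$. Assume that $\HB$ fails. By the first Theorem of Section~\ref{sec:prelim}, and after passing to a completion, there is a Banach space $E_0$ with $E_0'=\{0\}$ which contains a unit vector $e$. The space $Y:=\ell^1(\IN,E_0)$ also has a null dual, since a functional on $Y$ vanishes on each factor. In $Y\times\IR$, consider
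$$C:=\Big\{\Big((\lambda_ne)_{n\in\IN},\,-\sum_n2^{-n}\lambda_n\Big):\lambda_n\ge0,\ \sum_n\lambda_n=1\Big\}.$$
This set is non-empty, bounded and convex. It is closed, being the graph of a continuous function on a closed subset of $Y$. The functional $f(y,\tau):=\tau$ spans the dual of $Y\times\IR$, and its supremum $0$ on $C$ is not attained. All functionals close enough to $f$ are positive multiples of $f$, so $\BP$ fails.
\end{proof}

\subsection{Consequences}
\begin{corollary}\label{cor:cohen}
If $\DC$ fails, then for some non-empty set $J$, the space $\ell^1(J)$ includes a non-empty closed bounded convex set without support points, and it carries a proper lsc convex function without subgradients. In particular, $\BPI$ implies none of the statements of Theorem~\ref{theo:main}.
\end{corollary}
\begin{proof}
By Theorem~\ref{theo:ekeland} and Remark~\ref{rem:eps-max}, \eqref{eq:fail} holds with $\varepsilon=\frac1{20}$ in some space $E=\ell^1(I)$. Apply Proposition~\ref{prop:support} and notice that $\ell^1(\IN,E)=\ell^1(\IN\times I)$. The basic Cohen model satisfies $\BPI$ and not $\DC$ (Halpern and L\'evy; see \cite[Chapters~5 and~7]{Je}).
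\end{proof}

\begin{remark}
The density theorem of Br\o ndsted and Rockafellar \cite{BR} and Bollob\'as's refinement of the Bishop--Phelps theorem \cite{Bo} imply (v) and (iii) respectively. Their usual proofs need only Ekeland's principle and Lemma~\ref{lem:sandwich}, so they too are equivalent to $\HB+\DC$.
\end{remark}

\begin{remark}\label{rem:atoms}
Theorems~\ref{theo:ekeland} and~\ref{theo:main} are not provable in the set theory with atoms $\ZFA$. Indeed, in $\ZFA$, $\MC$ implies $\HB$ (see \cite[Corollary~1]{Mo20}). By taking barycentres, $\MC$ also gives a choice function for the non-empty convex subsets of any vector space. In the usual proof of Ekeland's theorem, one chooses $x_{n+1}$ in the set
$$\{y\in P_n:\varphi(y)\le\inf_{P_n}\varphi+2^{-n}\},\quad\text{where }P_n:=\{y:\varphi(y)+\varepsilon\|y-x_n\|\le\varphi(x_n)\}.$$
This set is convex when $\varphi$ is. So $\MC$ implies statement (ii) of Theorem~\ref{theo:ekeland}, and hence statements (ii)--(v) of Theorem~\ref{theo:main}. But the second Fraenkel model satisfies $\MC$ and contains a sequence of pairs without a choice function (see \cite[Theorem~9.2]{Je}). The step which fails with atoms is Proposition~\ref{prop:smc}.
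\end{remark}

\section{Smooth norms and the Hahn--Banach property}\label{sec:smooth}
We denote by $\IR^{(I)}$ the subspace of $\ell^1(I)$ consisting of vectors with finite support, and by $(e_i)_{i\in I}$ its canonical basis. A norm is said to be $C^\infty$ if it is infinitely Fr\'echet differentiable outside $0$.

\subsection{A smooth norm on $\IR^{(I)}$}
In $\ZFC$, the existence of an equivalent $C^\infty$ norm on $\IR^{(I)}$ is a particular case of \cite[Theorem~4.1]{DHR}. The proof given there chooses a norm on every finite dimensional coordinate subspace. We use an explicit formula instead.

\begin{proposition}\label{prop:smooth}
For every set $I$, there is a $C^\infty$ norm $N$ on $\IR^{(I)}$ such that $\|x\|_1\le N(x)\le\frac43\|x\|_1$ for all $x$.
\end{proposition}
\begin{proof}
Let $\rho(\tau):=\int_0^\tau e^{-1/u}\,du$ for $\tau>0$, and $\rho(\tau):=0$ for $\tau\le0$. This function is $C^\infty$, convex and non-decreasing. For $n\in\IN$, put
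$$a_n:=1-4^{-n},\qquad b_n:=1-\tfrac12\,4^{-n},\qquad\rho_n(\tau):=2\rho(\tau-a_n)/\rho(b_n-a_n).$$
Then $b_n+4^{-n-1}=a_{n+1}$. Let $\Sigma$ be the set of finitely supported mappings $\sigma:I\to\{-1,0,1\}$. We write $|\sigma|$ for the cardinal of the support of $\sigma$, and $\langle\sigma,x\rangle$ for $\sum_i\sigma_ix_i$. The function
$$\Psi(x):=\sum_{\sigma\in\Sigma\setminus\{0\}}\rho_{|\sigma|}(\langle\sigma,x\rangle)\in[0,+\infty]$$
is convex, even and lsc on $\IR^{(I)}$. It vanishes when $\|x\|_1\le a_1=\frac34$.

Assume that $\Psi(x)<2$. Then $\langle\sigma,x\rangle<b_{|\sigma|}$ for every $\sigma\in\Sigma$, including $\sigma=0$. In particular $\|x\|_1<1$. Let $S$ be the support of $x$, and let $y$ satisfy $\|y-x\|_1<4^{-|S|-1}$. Consider $\sigma\in\Sigma$ whose support is not included in $S$. Let $\sigma'$ agree with $\sigma$ on $S$ and vanish elsewhere, and let $m:=|\sigma'|$. Then $m\le|S|$ and $m<|\sigma|$, so
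$$\langle\sigma,y\rangle\le\langle\sigma',x\rangle+\|y-x\|_1<b_m+4^{-m-1}=a_{m+1}\le a_{|\sigma|}.$$
Thus only the finitely many $\sigma$ supported in $S$ contribute to $\Psi(y)$. We have shown that, in a neighbourhood of $x$, $\Psi(y)$ is a $C^\infty$ function of the restriction of $y$ to $S$.

The set $\{\Psi\le1\}$ is therefore the closed unit ball of a norm $N$ satisfying the required inequalities. If $N(z)=1$, then $\Psi(z)=1$, because $\Psi$ is continuous at $z$ and $\Psi(\lambda z)>1$ for $\lambda>1$. If $N(z)<1$, then $\Psi(z)<1$ by convexity. So, for $y\ne0$, $N(y)$ is the unique $\lambda>0$ such that $\Psi(y/\lambda)=1$. Moreover, if $\Psi(z)=1$, convexity gives $d\Psi(z)(z)\ge\Psi(z)-\Psi(0)=1$. Given $x\ne0$ with support $S$, we may thus apply the implicit function theorem in the finite dimensional space $\IR^S\times\IR$ to the equation $\Psi(y/\lambda)=1$. It shows that, near $x$, $N(y)$ is a $C^\infty$ function of the restriction of $y$ to $S$.
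\end{proof}

\subsection{Measures on Boolean algebras}
\begin{lemma}\label{lem:measure}
Let $\IB$ be a Boolean algebra with $0\ne1$. If $(\IR^{(\IB)},\|.\|_1)$ has the continuous Hahn--Banach property, then $\IB$ carries a finitely additive probability measure.
\end{lemma}
\begin{proof}
Let $V$ be the linear span of the vectors $e_{a\vee b}-e_a-e_b$, where $a\wedge b=0$. A given $v\in V$ is a combination of such vectors with $a,b$ in some finite subalgebra $\IB_0$. Let $c$ be an atom of $\IB_0$. The functional $x\mapsto\sum\{x_a:a\in\IB_0,\ a\ge c\}$ has norm $1$, vanishes at $v$ and equals $1$ at $e_1$. Hence $\|\lambda e_1+v\|_1\ge|\lambda|$ for all $\lambda\in\IR$ and $v\in V$.

So $\lambda e_1+v\mapsto\lambda$ is a well defined functional of norm $\le1$ on $\IR e_1+V$. Let $g$ be a linear extension of norm $\le1$ to $\IR^{(\IB)}$, and put $\mu(a):=g(e_a)$. Then $\mu$ is finitely additive, $\mu(1)=1$, and $\mu(a)=1-\mu(\neg a)\ge0$.
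\end{proof}

The continuous Hahn--Banach property is unaffected by a change of equivalent norm. So Proposition~\ref{prop:smooth}, Lemma~\ref{lem:measure} and the first Theorem of Section~\ref{sec:prelim} give the following result on spaces which need not be complete.

\begin{corollary}
$\HB$ is equivalent to the statement {\em ``Every normed space with a $C^\infty$ norm has the continuous Hahn--Banach property.''}
\end{corollary}

\subsection{A complete counterexample}
Without choice, $\IR^{(I)}$ may be complete for an infinite set $I$ (see \cite{BFK} for the same phenomenon in $\ell^2(I)$). We combine this with the absence of measures, in a permutation model of the kind considered by Plotkin \cite{Pl}.

\begin{theorem}\label{theo:smooth}
If $\ZF$ is consistent, then so is $\ZF$ together with the statement {\em ``Some Banach space with a $C^\infty$ norm does not have the continuous Hahn--Banach property.''}
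\end{theorem}
\begin{proof}
Consider the following statement:
\begin{quote}
$(*)$ {\em There is a Boolean algebra $\IB$ with $0\ne1$ which carries no finitely additive probability measure and satisfies $\ell^1(\IB)=\IR^{(\IB)}$.}
\end{quote}
If $(*)$ holds, then $\IR^{(\IB)}$, endowed with the norm of Proposition~\ref{prop:smooth}, is a Banach space with a $C^\infty$ norm. By Lemma~\ref{lem:measure}, it fails the continuous Hahn--Banach property. It remains to prove that $(*)$ is consistent with $\ZF$.

Start from a model of $\ZFA+\AC$ with a countably infinite set of urelements. Endow this set with the structure of the countable atomless Boolean algebra $\IB$. Let $\mathcal N$ be the permutation model given by the automorphism group $G$ of $\IB$ and finite supports. The algebra $\IB$ belongs to $\mathcal N$. Every element of $\mathcal N$ is fixed by the pointwise stabilizer $G_0$ of some finite subalgebra $\IB_0$. Recall that every isomorphism between finite subalgebras of $\IB$ extends to an automorphism. Hence, for every atom $c$ of $\IB_0$, the group $G_0$ acts transitively on the infinite set $\{a\in\IB:0<a<c\}$.

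Let $x\in\ell^1(\IB)$ belong to $\mathcal N$, and let $\IB_0$ and $G_0$ be as above for $x$. Then $x$ is constant on the orbits of $G_0$. If $b\notin\IB_0$, some atom $c$ of $\IB_0$ satisfies $0<b\wedge c<c$, so the orbit of $b$ is infinite. Since $x$ is summable, $x_b=0$. Thus $x\in\IR^{(\IB)}$.

Let $\mu:\IB\to\IR$ be a finitely additive mapping in $\mathcal N$, and let $\IB_0$ and $G_0$ be as above for $\mu$. Given an atom $c$ of $\IB_0$, the mapping $\mu$ takes a constant value $m$ on $\{a:0<a<c\}$. Each such $a$ is the join of two disjoint non-null elements, so $m=2m$ and $m=0$. The element $c$ splits in the same way, so $\mu(c)=0$. Summing over the atoms of $\IB_0$, we get $\mu(1)=0$.

So $\IB$ witnesses $(*)$ in $\mathcal N$. We now use the Jech--Sochor embedding theorem \cite[Theorem~6.1]{Je}: given a permutation model with set of urelements $U$ and an ordinal $\alpha$, there are a model of $\ZF$ and a set $\tilde U$ in it such that $\mathcal P^\alpha(U)$ and $\mathcal P^\alpha(\tilde U)$, computed in the respective models, are $\in$-isomorphic. The two properties of $\IB$ in $(*)$ involve only subsets of $\IB$, real numbers and mappings from $\IB$ to $\IR$. They are therefore preserved for $\alpha=\omega+\omega$, and $(*)$ holds in a model of $\ZF$.
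\end{proof}

Thus the theorem of Dodu and Morillon needs some form of choice, and the uniformity hypotheses of \cite{AM} and \cite{Mo10} cannot be replaced by smoothness of any order.

\begin{question}
Does the countable axiom of choice imply that every G\^ateaux ({\em resp.} Fr\'echet) differentiable Banach space has the continuous Hahn--Banach property?
\end{question}

\begin{question}
Is the restriction of $\BP$ to the spaces $c_0(I)$ provable in $\ZF$?
\end{question}

\end{document}
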